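\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amscd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\fram}{\mathfrak{m}}
\newcommand{\fran}{\mathfrak{n}}
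\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\myB}{\mathbf{B}}
\newcommand{\myR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Global generation of test ideals, one point at a time]
{Global generation of test ideals in mixed characteristic, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal integral scheme, projective over a complete local ring of
residue characteristic $p>0$. We give a short proof of the effective global
generation theorem of Hacon, Lamarche and Schwede for $+$-test ideals on $X$.
Instead of comparing $+$-stable sections in different degrees, we compute the
stalks of the sheaf they generate, by cutting with hyperplanes through a point.
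As an application, we show that $+$-test ideals commute with completion at every
point of the closed fiber.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth complex projective variety $X$, the twisted multiplier ideal
$\sJ(X,\Delta)\otimes\cO_X(K_X+M+mA)$ is globally generated when $M-\Delta$ is
big and nef, $A$ is ample and base point free, and $m\geq\dim X$. This is a
consequence of Nadel vanishing and Castelnuovo--Mumford regularity
\cite[Proposition 9.4.26]{Laz}. In characteristic $p>0$, Frobenius yields
analogous statements for adjoint bundles and for test ideals, see
\cite{SmithFujita,Keeler,Schwede,Mustata}.

In mixed characteristic, the available vanishing theorem is that of Bhatt on the
absolute integral closure $X^+$ \cite{Bhatt,BMP1}. It governs the modules
$\myB^0\subseteq H^0$ of $+$-stable sections of \cite{BMP1,TY}. Hacon, Lamarche
and Schwede \cite{HLS} used the $+$-stable sections of sufficiently ample twists
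to define a test ideal $\tau_+(\cO_X,\Delta)$ and a test module
$\tau_+(\omega_X,\Delta)$. Their main theorem says how much twisting is enough,
and our purpose is to give a simpler proof of it.

\begin{theoremA}[{\cite[Theorem B, Theorem 6.1, Corollary 6.2]{HLS}}]
Let $X$ be a normal integral scheme, projective over a complete Noetherian local
ring $(R,\fram)$ of residue characteristic $p>0$. Let $\Delta\geq 0$ be a
$\bQ$-divisor, $M$ a Weil divisor with $M-\Delta$ big and semi-ample, and $A$ an
ample, globally generated Cartier divisor. For every $m\geq n=\dim X_\fram$, the
module $\myB^0(X,\Delta,\cO_X(K_X+M+mA))$ globally generates
\begin{enumerate}
\item $\tau_+(\cO_X,\Delta)\otimes\cO_X(K_X+M+mA)$, if $K_X+M$ is Cartier;
\item $\tau_+(\omega_X,\Delta)\otimes\cO_X(M+mA)$, if $M$ is Cartier.
\end{enumerate}
\end{theoremA}

Here is the idea. Put $d=\dim X$, let $x$ be a closed point, and let $\sF$ be the
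pushforward to $X$ of $\cO_{X^+}(\Delta-M-mA)$. Cutting with $n$ hyperplanes
through $x$ shows that the map
\[
H^d_x(\sF)\longrightarrow H^d_{X_\fram}(\sF)
\]
kills no nonzero $\cO_{X,x}$-submodule. Dually, the stalk at $x$ of the sheaf
generated by $\myB^0$ is given by a formula in local cohomology at $x$. A local
formula is insensitive to twisting by line bundles. So we get the same sheaf as
for a sufficiently ample twist, and this is Theorem A.

The proof in \cite{HLS} goes from each degree to the next. It makes the modules
$\myB^0$ into a graded module \cite[Lemma 4.2]{HLS}, shows that the associated
sheaf does not depend on the polarization \cite[Proposition 4.5]{HLS}, and proves
with a Skoda complex on $X^+$ that the multiplication maps are surjective. For
finite residue fields it also needs \'etale base change theorems for $\myB^0$ and
$\tau_+$ \cite[Propositions 3.10 and 4.22]{HLS}, which come from a
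Galois-theoretic analysis of the base change of $X^+$. The relative version in
\cite{Onuki} builds on the same supporting results, and the perturbed version in
\cite{BMP2} is obtained by comparison with the ideal of \cite{HLS}.

We need none of these steps. Sections are never multiplied, and independence of
the polarization comes out of the local formula. The residue field is enlarged
only in a statement about arbitrary quasi-coherent sheaves, where flat base
change for cohomology suffices. Our inputs are duality and the form of Bhatt's
theorem that is quoted in \cite{HLS}. After the definitions have been unwound in
Section~\ref{sec.B0}, the entire proof is Section~\ref{sec.Main}.

Induction on hyperplane sections is of course the classical mechanism behind
regularity \cite[Lecture 14]{Mumford}. Proving global generation by showing that
local cohomology classes survive is an idea of Smith \cite{SmithFujita}, carried
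to mixed characteristic in \cite[Section 5]{BMP1}; there the classes live at the
vertex of a cone over $X$. Generation by $\myB^0$ at a given point of $X$ is
studied via Seshadri constants in \cite[Section 7]{BMP1}.

The local formula has a second consequence, which plays no role in the proof of
Theorem A.

\begin{theoremB}[Theorem~\ref{thm.Completion}]
Let $X$ and $\Delta$ be as above, with $K_X+\Delta$ $\bQ$-Cartier. If $y$ is any
point of $X_\fram$ and $S=\cO_{X,y}$, then
$\tau_+(\cO_X,\Delta)_y\cdot\widehat S=\tau_+(\widehat S,\widehat\Delta)$.
\end{theoremB}

This is the equality predicted by \cite[Conjecture 8.1]{HLS}, for points of the
closed fiber. When $R$ is a DVR of mixed characteristic, these are all the points
of residue characteristic $p$. In that case a version up to small perturbation
was proved in \cite{BMP2} using the $p$-adic Riemann--Hilbert functor.

\section{Preliminaries}

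\begin{setting}\label{setting}
Unless we say otherwise, $(R,\fram,k)$ is a complete Noetherian local ring with
$\operatorname{char}k=p>0$, and $X$ is a normal integral projective $R$-scheme of
dimension $d$. We write $Z=X_\fram$ and $n=\dim Z$. We fix a $\bQ$-divisor
$\Delta\geq 0$ and an ample, globally generated Cartier divisor $A$. Semi-ample
$\bQ$-divisors are $\bQ$-Cartier by definition, and bigness is measured on the
fiber over the generic point of the image of $X$ in $\Spec R$.
\end{setting}

All closed points of $X$ lie in $Z$. Since $R$ is universally catenary, the
dimension formula gives $\dim\cO_{X,y}=d-\trdeg_k k(y)$ for $y\in Z$. In
particular, the local rings at closed points have dimension $d$.

For a quasi-coherent sheaf $\sF$, or a bounded complex of such, we write
\[
H^i_Z(\sF)=H^i_\fram(\myR\Gamma(X,\sF))
\qquad\text{and}\qquad
H^i_y(\sF)=H^i_{\fram_y}(\sF_y).
\]
The first is cohomology with supports in $Z$. For a closed point $x$ the second
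is cohomology with supports in $\{x\}$, so there is a natural map
$H^i_x(\sF)\to H^i_Z(\sF)$.

\subsection{Global and local duality}
We use two standard facts, see \cite{RD}. Let $E$ be the injective hull of $k$
over $R$, and put $(-)^\vee=\Hom_R(-,E)$. Let $\omega_X^\bullet$ be the dualizing
complex induced by the normalized one on $R$. Its lowest cohomology sheaf is
$\omega_X=\sH^{-d}(\omega_X^\bullet)=\cO_X(K_X)$.

First, for quasi-coherent $\sG$ there is a natural isomorphism
\begin{equation}\label{eq.GlobalDuality}
\Hom_X(\sG,\omega_X)\cong H^d_Z(\sG)^\vee .
\end{equation}
Indeed, for coherent $\sG$ both sides are $\Ext^{-d}(\sG,\omega_X^\bullet)$, by
Grothendieck duality and local duality over $R$, and both sides turn filtered
colimits into limits. By naturality, $\phi$ corresponds to
$\operatorname{tr}\circ H^d_Z(\phi)$, where $\operatorname{tr}$ corresponds to
the identity of $\omega_X$.

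Second, let $y\in X$, $S=\cO_{X,y}$ and $c=\dim S$. As $S$ is normal,
$H^c_y(\omega_X)$ is an injective hull of $k(y)$. For coherent $\sG$, local
duality says that $\sigma\mapsto H^c_y(\sigma)$ identifies
$\Hom_S(\sG_y,\omega_{X,y})\otimes_S\widehat S$ with the Matlis dual of
$H^c_y(\sG)$. Given a submodule $J\subseteq\Hom_S(\sG_y,\omega_{X,y})$, put
\begin{equation}\label{eq.Perp}
J^\perp=\bigcap_{\sigma\in J}\ker H^c_y(\sigma)\subseteq H^c_y(\sG).
\end{equation}
By Matlis duality $J\otimes_S\widehat S$ is the annihilator of $J^\perp$. Since
$\widehat S$ is faithfully flat over $S$, \emph{the submodule $J$ is determined
by $J^\perp$}.

\subsection{Vanishing on $X^+$}
Let $X^+$ be the normalization of $X$ in an algebraic closure $\overline{K(X)}$
of its function field. For a $\bQ$-divisor $D$, put
\[
\cO^+(D)=\varinjlim_{f:Y\to X}f_*\cO_Y(\lfloor f^*D\rfloor),
\]
where $Y$ runs over the normalizations of $X$ in finite subextensions of
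$\overline{K(X)}$. This is a quasi-coherent sheaf on $X$ with generic stalk
$\overline{K(X)}$, and $\cO^+(D+L)=\cO^+(D)\otimes\cO_X(L)$ when $L$ is Cartier.

\begin{theorem}[{Bhatt vanishing, \cite{Bhatt}, \cite[Corollary 3.7]{BMP1}}]
\label{thm.Bhatt}
Let $Y$ be an integral scheme, proper over an excellent local ring $(T,\fran)$ of
residue characteristic $p>0$. If $\mathcal L$ is a big and semi-ample line bundle
on $Y$, then $H^i_\fran(\myR\Gamma(Y^+,\mathcal L^{-1}))=0$ for $i<\dim Y$.
\end{theorem}

\begin{corollary}\label{cor.Vanishing}
If $D$ is a big and semi-ample $\bQ$-divisor on $X$, then
\begin{enumerate}
\item $H^i_Z(\cO^+(-D))=0$ for $i<d$, and
\item $H^i_y(\cO^+(-D))=0$ for $y\in Z$ and $i<\dim\cO_{X,y}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $r>0$ and a finite open cover on whose members $rD=\Div(g_\alpha)$. Then
$D$ becomes Cartier on the normalization $Y$ of $X$ in the field generated by the
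$g_\alpha^{1/r}$, and $Y^+=X^+$. So (a) is Theorem~\ref{thm.Bhatt} for $Y$. The
stalk of $\cO^+(-D)$ at $y$ is $g_\alpha^{1/r}\cO_{X,y}^+\cong\cO_{X,y}^+$ for a
suitable $\alpha$. So (b) is Theorem~\ref{thm.Bhatt} for $T=\cO_{X,y}$,
$Y=\Spec T$ and $\mathcal L=\cO_Y$; see also \cite[Theorem 5.1]{Bhatt}.
\end{proof}

\section{$+$-stable sections and test ideals}\label{sec.B0}

For a Weil divisor $M$ we identify $H^0(X,\cO_X(K_X+M))$ with
$\Hom_X(\cO_X(-M),\omega_X)$, and we denote the natural inclusion by
\[
\iota_M:\cO_X(-M)\longrightarrow\cO^+(\Delta-M).
\]

\begin{definition}[{\cite[Definition 3.2]{HLS}}]
The submodule $\myB^0(X,\Delta,\cO_X(K_X+M))$ of
$H^0(X,\cO_X(K_X+M))=H^d_Z(\cO_X(-M))^\vee$ is the Matlis dual of the image of
$H^d_Z(\iota_M)$. We abbreviate it to $\myB^0_M$, and we write
$\sJ_M\subseteq\cO_X(K_X+M)$ for the subsheaf that it generates.
\end{definition}

We restate this in terms of maps of sheaves, compare \cite[Lemma 4.8]{BMP1}.

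\begin{lemma}\label{lem.B0}
The module $\myB^0_M$ consists of the maps $\cO_X(-M)\to\omega_X$ that factor
through $\iota_M$. A class in $H^d_Z(\cO_X(-M))$ that is killed by all of these
maps is killed by $\iota_M$.
\end{lemma}

\begin{proof}
Since $E$ is injective, $\myB^0_M$ is the image of $H^d_Z(\iota_M)^\vee$. By
\eqref{eq.GlobalDuality}, this map is $\phi\mapsto\phi\circ\iota_M$. If $\xi$ is
a class with $\iota_M\xi\neq0$, then some $E$-valued functional is nonzero on
$\iota_M\xi$. By \eqref{eq.GlobalDuality} again, $\phi\iota_M\xi\neq0$ for some
$\phi:\cO^+(\Delta-M)\to\omega_X$.
\end{proof}

\begin{definition}[{\cite[Introduction and Definition 4.3]{HLS}}]\label{def.Tau}
The sheaves $\tau_+(\cO_X,\Delta)\subseteq\cO_X$ and
$\tau_+(\omega_X,\Delta)\subseteq\omega_X$ are given by
\[
\tau_+(\cO_X,\Delta)\otimes\cO_X(L)=\sJ_{L-K_X},
\qquad
\tau_+(\omega_X,\Delta)\otimes\cO_X(L)=\sJ_L ,
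\]
where $L$ is a sufficiently ample Cartier divisor, that is, $L=L_0+iH$ with $L_0$
Cartier, $H$ very ample and $i\gg0$.
\end{definition}

We do not assume that the choice of $L$ is immaterial. Under the hypotheses of
Theorems A and B, this will follow from Theorem~\ref{thm.Local}.

\begin{remark}
In \cite[Definitions 4.14 and 4.15]{HLS} the test ideal is also described as
$\tau_+(\omega_X,K_X+D+\Delta)\otimes\cO_X(D)$, where $D$ is Cartier and
$K_X+D+\Delta\geq0$. This is the same sheaf. Indeed, by Lemma~\ref{lem.B0} the
elements of $\myB^0_M$, viewed as rational functions, are the values at
$1\in\overline{K(X)}$ of the maps $\cO^+(\Delta-M)\to\omega_X$. They are
therefore unchanged when $K_X+D$ is added to both $M$ and $\Delta$.
\end{remark}

\section{Effective global generation of $\tau_+$}\label{sec.Main}

\subsection{Hyperplanes through a point}
In this subsection $(R,\fram,k)$ may be any Noetherian local ring, $X$ any
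projective $R$-scheme, and $d$ any integer. We keep the meaning of $Z$, $n$ and
$A$, and we fix a closed point $x\in X$. For $r\geq0$, consider the following
condition on a bounded complex $\sF$ of quasi-coherent sheaves:
\begin{equation}\tag{$*_r$}
H^i_x(\sF)=0\quad\text{and}\quad H^i_Z(\sF(jA))=0
\qquad\text{for all } i<d \text{ and } 0\leq j\leq r.
\end{equation}

\begin{lemma}\label{lem.Socle}
Assume that $k$ is algebraically closed. Suppose that $\sF$ satisfies $(*_r)$ and
is exact outside a closed set $V\ni x$ with $\dim(V\cap Z)\leq r$. Then every
nonzero $\eta\in H^d_x(\sF)$ with $\fram_x\eta=0$ has nonzero image in
$H^d_Z(\sF)$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$ then $V\cap Z$ is finite, so $H^d_x(\sF)$ is a
direct summand of $H^d_{V\cap Z}(\sF)=H^d_Z(\sF)$.

Let $r>0$. Global generators of $\cO_X(A)$ define a finite map
$\pi:X\to\bP^N_R$. Take a general hyperplane of $\bP^N_k$ through $\pi(x)$, lift
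its equation to $R$, and pull it back to $s\in H^0(X,\cO_X(A))$. Then $s$
vanishes at $x$, but does not vanish identically on any positive-dimensional
component of $V\cap Z$. Form the exact triangle
\[
\sC\longrightarrow\sF\xrightarrow{\ s\ }\sF(A)\xrightarrow{+1}.
\]
The complex $\sC$ is exact outside $V\cap\{s=0\}$, which meets $Z$ in dimension
at most $r-1$. Note that $H^i_x(\sF(A))\cong H^i_x(\sF)$. The long exact
sequences of the triangle and its twists show that $\sC$ satisfies $(*_{r-1})$,
and that the rows of the following commutative diagram are exact:
\[
\begin{CD}
0 @>>> H^d_x(\sC) @>>> H^d_x(\sF) @>s>> H^d_x(\sF(A))\\
@. @VVV @VVV @VVV\\
0 @>>> H^d_Z(\sC) @>>> H^d_Z(\sF) @>s>> H^d_Z(\sF(A)).
\end{CD}
\]
Since $s$ vanishes at $x$ we have $s\eta=0$, so $\eta$ lies in the submodule
$H^d_x(\sC)$. By induction its image in $H^d_Z(\sC)\subseteq H^d_Z(\sF)$ is
nonzero.
\end{proof}

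\begin{proposition}\label{prop.Kernels}
Let $\iota:\sG\to\sF$ and $\sigma:\sG\to\sH$ be maps of quasi-coherent sheaves,
and suppose that $\sF$ satisfies $(*_n)$. Then
\[
\ker H^d_Z(\sigma)\subseteq\ker H^d_Z(\iota)
\quad\Longrightarrow\quad
\ker H^d_x(\sigma)\subseteq\ker H^d_x(\iota).
\]
\end{proposition}

\begin{proof}
Let $N=\iota(\ker H^d_x(\sigma))$. This is an $\cO_{X,x}$-submodule of
$H^d_x(\sF)$, and by hypothesis it maps to zero in $H^d_Z(\sF)$. If $k$ is
algebraically closed, Lemma~\ref{lem.Socle} with $V=X$ shows that $N$ has no
nonzero element killed by $\fram_x$. As every element of $N$ is killed by a power
of $\fram_x$, we get $N=0$.

For any field extension $k'/k$ there is a flat local map $R\to R'$ of Noetherian
local rings with $R'/\fram R'=k'$ \cite[Chapter 0, 10.3.1]{EGA}. Take
$k'=\overline k$, denote base change to $R'$ by a prime, and pick $x'\in X'$ over
$x$. Since $k(x)/k$ is finite, $x'$ is a closed point and is isolated in the
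fiber over $x$. Flat base change therefore gives
\[
H^i_{Z'}(\sQ')=H^i_Z(\sQ)\otimes_RR',
\qquad
H^i_{x'}(\sQ')=H^i_x(\sQ)\otimes_{\cO_{X,x}}\cO_{X',x'}
\]
for quasi-coherent $\sQ$. So the hypotheses pass to $X'$, and the conclusion
descends by faithful flatness.
\end{proof}

\subsection{The sheaf generated by $\myB^0$}
We return to Setting~\ref{setting}.

\begin{theorem}[Local formula]\label{thm.Local}
Let $M$ be a Weil divisor such that $M-\Delta-nA$ is big and semi-ample. Then,
with the notation \eqref{eq.Perp}, at every closed point $x\in X$ we have
\begin{equation}\label{eq.Local}
(\sJ_M)_x^\perp=
\ker\Big(H^d_x(\cO_X(-M))\xrightarrow{\ \iota_M\ }H^d_x(\cO^+(\Delta-M))\Big).
\end{equation}
Consequently, if $M_1$ and $M_2$ both satisfy this hypothesis and $M_1-M_2$ is
Cartier, then $\sJ_{M_1}=\sJ_{M_2}\otimes\cO_X(M_1-M_2)$.
\end{theorem}

\begin{proof}
Assemble generators of the finitely generated $R$-module $\myB^0_M$ into a map
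$\sigma:\cO_X(-M)\to\omega_X^{\oplus t}$. The left side of \eqref{eq.Local} is
$\ker H^d_x(\sigma)$. By Lemma~\ref{lem.B0}, $\sigma$ factors through $\iota_M$,
which gives the containment $\supseteq$. By the same lemma,
$\ker H^d_Z(\sigma)\subseteq\ker H^d_Z(\iota_M)$. The divisors $M-\Delta-jA$ are
big and semi-ample for $0\leq j\leq n$, so $\cO^+(\Delta-M)$ satisfies $(*_n)$ by
Corollary~\ref{cor.Vanishing}. Proposition~\ref{prop.Kernels} now gives the
containment $\subseteq$.

For the last statement, write $M_1-M_2=\Div(g)$ near $x$. Multiplication by $g$
identifies $\iota_{M_2}$ with $\iota_{M_1}$ near $x$. Since a submodule $J$ is
determined by $J^\perp$, the formula \eqref{eq.Local} gives
$(\sJ_{M_1})_x=g^{-1}(\sJ_{M_2})_x$. Thus the two coherent subsheaves of
$\cO_X(K_X+M_1)$ agree at every closed point, and so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $M_1=M+mA$, so that $M_1-\Delta-nA$ is big and semi-ample. Take $L$ as in
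Definition~\ref{def.Tau}, and put $M_2=L-K_X$ in case (a) and $M_2=L$ in case
(b). In both cases $M_1-M_2$ is Cartier. Hence $M_2-\Delta-nA$ is $\bQ$-Cartier,
and it is ample because $L$ is sufficiently ample. By Theorem~\ref{thm.Local},
\[
\sJ_{M+mA}=\sJ_{M_2}\otimes\cO_X(M_1-M_2)=
\begin{cases}
\tau_+(\cO_X,\Delta)\otimes\cO_X(K_X+M+mA)&\text{in case (a),}\\
\tau_+(\omega_X,\Delta)\otimes\cO_X(M+mA)&\text{in case (b).}
\end{cases}
\]
The left side is by definition the sheaf generated by
$\myB^0(X,\Delta,\cO_X(K_X+M+mA))$.
\end{proof}

\begin{remark}
The iterated cone in Lemma~\ref{lem.Socle} is a Koszul complex on $n$ sections
vanishing at $x$, and what we use is that its support meets $Z$ in a finite set.
The Skoda complex of \cite{HLS} is the exact Koszul complex on $n+1$ sections
with no common zero. It gives the surjectivity of multiplication maps between the
modules $\myB^0$, which our argument bypasses and does not reprove.
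\end{remark}

\section{An application to completion}

Suppose that $K_X+\Delta$ is $\bQ$-Cartier. Let $y\in Z$, $S=\cO_{X,y}$ and
$c=\dim S$, and write $r(K_X+\Delta)=\Div(f)$ near $y$. By excellence
$\widehat S$ is a normal domain. We fix an embedding $S^+\subseteq\widehat S^+$
into its absolute integral closure, and let $\widehat\Delta$ be the pullback of
$\Delta$. For $\Spec\widehat S$, viewed as a projective scheme over itself,
Definition~\ref{def.Tau} reads
\[
\tau_+(\widehat S,\widehat\Delta)=\operatorname{Ann}_{\widehat S}\,
\ker\Big(H^c_y(\omega_X)\xrightarrow{\ f^{1/r}\ }H^c_{\fram_y}(\widehat S^+)\Big).
\]
We first check that $\widehat S^+$ may be replaced by $S^+$ here. Descent from
the completion by approximation is a known technique, see
\cite{SmithParameter,DT} and \cite[Section 4]{BMP1}; we include the case we need.

\begin{lemma}\label{lem.Approx}
The maps from $H^c_y(\omega_X)$ to $H^c_{\fram_y}(S^+)$ and to
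$H^c_{\fram_y}(\widehat S^+)$ given by $f^{1/r}$ have the same kernel.
\end{lemma}

\begin{proof}
Represent a class as $[z/(u_1\cdots u_c)]$, with $z\in\omega_{X,y}$ and
$u_1,\dots,u_c$ a system of parameters of $S$. Its image vanishes exactly when,
for some $l$, the element $w=f^{1/r}z(u_1\cdots u_c)^l$ lies in the ideal
generated by the $a_i=u_i^{l+1}$. Note that $w^r\in S$. So we assume that
$w=\sum a_ib_i$ with $b_i\in\widehat S^+$, and we must show that
$w\in(a_1,\dots,a_c)S^+$.

Choose monic polynomials $P_i$ over $\widehat S$ with $P_i(b_i)=0$. Then
\[
\prod_{(\beta_1,\dots,\beta_c)}\Big(\big(\textstyle\sum_ia_i\beta_i\big)^r-w^r\Big)=0,
\]
where $\beta_i$ runs over the roots of $P_i$, with multiplicity. By symmetry,
this is a polynomial equation over $S$ in the coefficients of the $P_i$. A
polynomial equation over an excellent henselian local ring that is solvable in
the completion is solvable in the ring itself \cite[Tag 07QY]{Stacks}. So ours
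has a solution in the henselization $S^h$.

Let $\fran$ be a maximal ideal of $S^+$. Monic polynomials split over the local
domain $S^+_\fran$. Hence it is henselian, and it receives an $S$-algebra map
from $S^h$. The equation is thus solvable in $S^+_\fran$, and one of its factors
must vanish: $w^r=(\sum a_i\beta_i)^r$ for some $\beta_i\in S^+_\fran$. Then $w$
is a root of unity times $\sum a_i\beta_i$, so $w\in(a_1,\dots,a_c)S^+_\fran$.
This holds for every $\fran$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm.Completion}
With notation as above,
\[
\tau_+(\cO_X,\Delta)_y\cdot\widehat S=\tau_+(\widehat S,\widehat\Delta)
\qquad\text{and}\qquad
\tau_+(\cO_X,\Delta)_y=\tau_+(\widehat S,\widehat\Delta)\cap S.
\]
\end{theorem}

\begin{proof}
The second equality follows from the first by faithful flatness. Put $M=L-K_X$
with $L$ sufficiently ample. Write $\iota=\iota_M$ and $\sF=\cO^+(\Delta-M)$, and
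take $\sigma$ as in the proof of Theorem~\ref{thm.Local}. After trivializing $L$
near $y$, the stalk of $\sJ_M$ is $\tau_+(\cO_X,\Delta)_y$ and the stalk of
$\iota$ is identified with $f^{1/r}:\omega_{X,y}\to S^+$. By local duality and
Lemma~\ref{lem.Approx}, it suffices to prove that
\[
\ker H^c_y(\sigma)=\ker H^c_y(\iota).
\]
The containment $\supseteq$ holds because $\sigma$ factors through $\iota$. For
the other one, we make $y$ into a closed point.

Take $R\to R'$ as in the proof of Proposition~\ref{prop.Kernels}, now with $k'$
an algebraic closure of $k(y)$. The inclusion $k(y)\subseteq k'$ defines a closed
point $x\in X'$ over $y$, and $S\to S'=\cO_{X',x}$ is flat and local. The ring
$S'/\fram_yS'$ is the local ring of $\overline{\{y\}}\otimes_kk'$ at a closed
point, so its dimension is $e=\trdeg_kk(y)=d-c$. It is Cohen--Macaulay, being a
localization of $k(y)\otimes_kk'$ \cite[Tag 045M]{Stacks}.

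Let $N$ be an $\fram_y$-power torsion $S$-module. Then $H^j_x(N\otimes_SS')=0$
for $j\neq e$. Indeed, we have just seen this for $N=k(y)$, and it follows in
general by induction on length and passage to colimits. Hence
$\Phi(N)=H^e_x(N\otimes_SS')$ is an exact functor on such modules. It is faithful
because $\Phi(k(y))\neq0$. For quasi-coherent $\sQ$ on $X$, the spectral sequence
$H^j_x(H^i_y(\sQ)\otimes_SS')\Rightarrow H^{i+j}_x(\sQ')$ degenerates to natural
isomorphisms
\[
H^{i+e}_x(\sQ')\cong\Phi(H^i_y(\sQ)).
\]
These isomorphisms, Corollary~\ref{cor.Vanishing} and flat base change for
$H^i_Z$ show that $\sF'$ satisfies $(*_n)$ at $x$. Lemma~\ref{lem.B0} and flat
base change give $\ker H^d_{Z'}(\sigma')\subseteq\ker H^d_{Z'}(\iota')$. By
Proposition~\ref{prop.Kernels},
$\ker H^d_x(\sigma')\subseteq\ker H^d_x(\iota')$. Since $\Phi$ is exact and
faithful, we conclude that $\ker H^c_y(\sigma)\subseteq\ker H^c_y(\iota)$.
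\end{proof}

\section{A further question}

Our argument uses cohomology with supports in the closed fiber, and it does not
compare $\tau_+$ with the completed local rings at other points. Thus the
following case of \cite[Conjecture 8.1]{HLS} is not covered.

\begin{question}
Does Theorem~\ref{thm.Completion} hold at points of residue characteristic $p$
outside $X_\fram$, for instance at the nonmaximal primes containing $p$ when
$X=\Spec R$?
\end{question}

\begin{thebibliography}{BMP+24}

\bibitem[Bha20]{Bhatt}
B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures},
arXiv:2008.08070.

\bibitem[BMP+23]{BMP1}
B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and
J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program
for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023),
69--227.

\bibitem[BMP+24]{BMP2}
B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and
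J.~Witaszek, \emph{Test ideals in mixed characteristic: a unified theory up to
perturbation}, with an appendix by R.~Datta, arXiv:2401.00615.

\bibitem[DT23]{DT}
R.~Datta and K.~Tucker, \emph{On some permanence properties of (derived)
splinters}, Michigan Math. J. \textbf{73} (2023).

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere
partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[HLS21]{HLS}
C.~Hacon, A.~Lamarche and K.~Schwede, \emph{Global generation of test ideals in
mixed characteristic and applications}, arXiv:2106.14329.

\bibitem[Har66]{RD}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer,
1966.

\bibitem[Kee08]{Keeler}
D.~S.~Keeler, \emph{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math.
\textbf{130} (2008), 1327--1336.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

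\bibitem[Mum66]{Mumford}
D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math.
Studies 59, Princeton University Press, 1966.

\bibitem[Mus13]{Mustata}
M.~Musta\c{t}\u{a}, \emph{The non-nef locus in positive characteristic}, in: A
celebration of algebraic geometry, Clay Math. Proc. 18, 2013, 535--551.

\bibitem[Onu24]{Onuki}
H.~Onuki, \emph{On the effective generation of direct images of pluricanonical
bundles in mixed characteristic}, arXiv:2403.16259.

\bibitem[Sch14]{Schwede}
K.~Schwede, \emph{A canonical linear system associated to adjoint divisors in
characteristic $p>0$}, J. Reine Angew. Math. \textbf{696} (2014), 69--87.

\bibitem[Smi94]{SmithParameter}
K.~E.~Smith, \emph{Tight closure of parameter ideals}, Invent. Math.
\textbf{115} (1994), 41--60.

\bibitem[Smi97]{SmithFujita}
K.~E.~Smith, \emph{Fujita's freeness conjecture in terms of local cohomology},
J. Algebraic Geom. \textbf{6} (1997), 417--429.

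\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[TY23]{TY}
T.~Takamatsu and S.~Yoshikawa, \emph{Minimal model program for semi-stable
threefolds in mixed characteristic}, J. Algebraic Geom. \textbf{32} (2023),
429--476.

\end{thebibliography}

\end{document}
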